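# A short proof of the $L^p$ bounds for the Hilbert transform and maximal operator along $(P(t),u(x)t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved uniform $L^p$ bounds, $1<p<\infty$, for the Hilbert transform and maximal operator along the curves $(P(t),u(x)t)$, where $u$ is measurable and $P$ is a polynomial with no constant or linear term. We give a short proof using only textbook tools. From each dyadic average we subtract the product of its two marginals. The remainder is controlled by one application of van der Corput's lemma and the Nagel–Stein–Wainger bootstrap.

## 1. Introduction

Let $P(t)=\sum_{i=2}^N a_it^i$ have real coefficients, and let $u:\mathbb R\to\mathbb R$ be measurable. Put $W_tf(x,y)=f(x-P(t),\,y-u(x)t)$ and
$$
\mathcal Hf=\mathrm{p.v.}\int_{\mathbb R}W_tf\,\frac{dt}{t},\qquad
\mathcal Mf=\sup_{\varepsilon>0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}W_t|f|\,dt .
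$$

**Theorem** (Wan [W1, Theorem 1.1]). *Let $1<p<\infty$. There is a constant $C$, depending only on $N$ and $p$, such that $\|\mathcal Hf\|_p\le C\|f\|_p$ for all Schwartz functions $f$ on $\mathbb R^2$, and $\|\mathcal Mf\|_p\le C\|f\|_p$ for all $f\in L^p(\mathbb R^2)$.*

### Previous work

After single-annulus estimates of Guo [G], the analogous theorem for $(t,u(x)[t]^\alpha)$, $0<\alpha\ne1$, was proved by Guo, Hickman, Lie and Roos [GHLR]. Here $[t]^\alpha$ is $|t|^\alpha$ or $\operatorname{sgn}(t)|t|^\alpha$. For the Hilbert transform they use a $TT^*$ estimate with $x$-dependent scales and a vector-valued inequality for shifted maximal functions. Yu and Li [YL] and Wan [W2] extended this scheme to other curves. Lie [L] treated curves $(t,P_x(t))$ with measurable coefficients and no linear term by time-frequency methods.

To my knowledge, [W1] contains the only previous proof of the Theorem. It splits the multiplier into four frequency regimes and uses shifted maximal functions and shifted vector-valued singular integrals. Its central $L^2$ estimate requires a stationary phase expansion, a time-frequency discretization following [L], and a combinatorial bound for an exceptional set.

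### What is new

The contribution of this paper is the proof, which needs none of the machinery just listed. It rests on three observations.

1. Subtracting from a dyadic average the product of its marginals leaves a remainder with cancellation in both variables. This one splitting replaces the four regimes and serves for both $\mathcal H$ and $\mathcal M$.
2. The $TT^*$ argument is needed only at a fixed scale. In the curve's own parameter, one of the two measurable coefficients drops out of the second derivative of the phase. The second derivative test then applies with no case distinctions.
3. We decompose the input with respect to $\partial_x$ and the output with respect to $u(x)\partial_y$. The resulting estimates are symmetric under adjoints. Hence the classical positivity bootstrap for $p\le2$ gives all $p$, and no shifted operators appear.

Several ingredients are borrowed. The reduction to a dominant monomial is standard [CRW, LX, W1]. The use of $TT^*$ with measurable phases follows Stein and Wainger [SW]. The bootstrap is due to Nagel, Stein and Wainger [NSW] and was developed by Duoandikoetxea and Rubio de Francia [DR], who also use marginals to create cancellation. Section 5 uses commutation with projections in $y$ and comparison with a truncated singular integral in $x$; compare [G, GHLR, W1].

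### Notation and tools

Implicit constants depend only on $N$, $p$ and fixed cutoff functions. We write $\hat g(\xi)=\int g(s)e^{-is\xi}\,ds$, and $\varphi(D)$ for the Fourier multiplier with symbol $\varphi$. The Hardy–Littlewood maximal operator on $\mathbb R$ is $M$. We write $M_1$ and $M_2$ when it acts in $x$ and in $y$.

We use Schur's test, Riesz–Thorin interpolation for the spaces $L^p(\ell^q)$ [BP], and the following one-dimensional facts, in which $1<p<\infty$.

**(LP)** Littlewood–Paley [Gr, §6.1]. Let $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ and $L_n=\varphi(2^naD)$, $n\in\mathbb Z$. Uniformly in $a\in\mathbb R$, the $L_n$ are bounded on $L^1$ and $L^\infty$, and
$$
|L_ng|\lesssim Mg,\qquad \|(L_ng)_n\|_{L^p(\ell^2)}\lesssim\|g\|_p,\qquad \Big\|\sum_nL_ng_n\Big\|_p\lesssim\|(g_n)_n\|_{L^p(\ell^2)} .
$$

**(FS)** Fefferman–Stein [S, Ch. II]. $M$ is bounded on $L^p$ and on $L^p(\ell^2)$.

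**(CZ)** Calderón–Zygmund and Cotlar [S, Ch. I]. Let $k\in C_c^1(\mathbb R)$ satisfy $|k(s)|\lesssim|s|^{-1}$, $|k'(s)|\lesssim|s|^{-2}$ and $|\hat k|\lesssim1$. Then $\|k*g\|_p\lesssim\|g\|_p$ and
$$
\sup_{r>0}|(k1_{\{|s|>r\}})*g|\lesssim M(k*g)+Mg .
$$

**(vdC)** Van der Corput [S, Ch. VIII]. If $\phi$ is real and smooth and $|\phi''|\ge\Lambda>0$ on a compact interval, then on that interval
$$
\Big|\int e^{i\phi}w\Big|\lesssim\Lambda^{-1/2}\big(\|w\|_\infty+\|w'\|_1\big).
$$

## 2. Reduction and splitting

If $P=0$, then $\mathcal H$ is $\operatorname{sgn}u(x)$ times the Hilbert transform in $y$, and $\mathcal Mf\le M_2f$ almost everywhere. So assume $P\ne0$.

Fix a smooth, real, even function $\psi$, supported in $\{\frac12\le|t|\le2\}$, with $\sum_{j\in\mathbb Z}\psi(2^jt)^2=1$ for $t\ne0$. Then
$$
\theta(t)=1_{\{t>0\}}\frac{\psi(t)^2}{t\log2}
$$
is a smooth probability density supported in $I=[\frac12,2]$. Put $T_j^\pm=\int W_{\pm2^jt}\,\theta(t)\,dt$. Inserting the partition of unity gives
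$$
\mathcal Hf=\log2\sum_{j\in\mathbb Z}(T_j^+-T_j^-)f,\qquad \mathcal Mf\lesssim\sup_{j,\pm}T_j^\pm|f|. \tag{1}
$$
The series converges pointwise for Schwartz $f$, since $\int_0^\infty|W_tf-W_{-t}f|\,dt/t$ is finite at every point.

Each $W_t$ is composition with a measure-preserving bijection of $\mathbb R^2$. Hence $T_j^\pm$ and its adjoint are positive contractions on every $L^p$.

### A dominant monomial

Choose $\kappa=\kappa(N)\in(0,1)$ so small that every polynomial $Q(t)=\pm t^l+\sum_{i\ne l}c_it^i$, with $2\le i,l\le N$ and $|c_i|\le\kappa$, satisfies
$$
|Q|\sim|Q'|\sim|(1/Q')''|\sim1,\qquad |Q''|\lesssim1\qquad\text{on } I. \tag{2}
$$
This is possible by continuity, because $(1/Q')''=(l-1)t^{-l-1}$ when $Q=t^l$. Let
$$
J_l=\{j\in\mathbb Z:\ |a_i|2^{ij}\le\kappa|a_l|2^{lj}\ \text{ for all } i\ne l\}.
$$
If $j$ lies in no $J_l$, then $\kappa<|a_i/a_l|2^{(i-l)j}\le1$ for some $i\neq l$. There are $O(1)$ such $j$, and they contribute $O(\|f\|_p)$ to the norms in (1).

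By Fatou's lemma, it therefore suffices to prove
$$
\Big\|\sup_{j\in J}T_j^\pm|f|\Big\|_p+\Big\|\sum_{j\in J}(T_j^+-T_j^-)f\Big\|_p\lesssim\|f\|_p \tag{3}
$$
for each $l$ and each finite nonempty $J\subset J_l$. Fix $l$ and $J$; from now on $j\in J$.

The change of variable $x\mapsto a_lx$ replaces $P$ by $P/a_l$ and $u$ by another measurable function. So we may assume $a_l=1$. Then $Q(t)=2^{-lj}P(\pm2^jt)$ satisfies (2).

### The marginals

Define
$$
A_j^\pm f(x,y)=\int f(x,\,y\mp2^ju(x)t)\,\theta(t)\,dt,\qquad
B_j^\pm f(x,y)=\int f(x-P(\pm2^jt),\,y)\,\theta(t)\,dt,
$$
and split
$$
T_j^\pm=S_j^\pm+R_j^\pm,\qquad S_j^\pm=A_j^\pm B_j^\pm .
$$

For fixed $x$, the operator $A_j^\pm$ is convolution in $y$ with a dilate of $\theta$, or the identity if $u(x)=0$. The operator $B_j^\pm$ is convolution in $x$ with $2^{-lj}b_j^\pm(2^{-lj}s)$, where $b_j^\pm(Q(t))=\theta(t)/|Q'(t)|$ for $t\in I$ and $b_j^\pm=0$ off $Q(I)$. By (2),
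$$
\int b_j^\pm=1,\qquad \|b_j^\pm\|_{C^1}\lesssim1,\qquad \operatorname{supp}b_j^\pm\subset\{|s|\sim1\}. \tag{4}
$$
Thus $S_j^\pm$ and its adjoint are positive contractions on every $L^p$, and
$$
|S_j^\pm f|\lesssim M_2M_1f,\qquad |(S_j^\pm)^*f|\lesssim M_1M_2f. \tag{5}
$$

In Sections 3 and 4 we fix the sign $\pm$ and omit it from the operators.

## 3. The $L^2$ estimate for the remainder

Define the self-adjoint operators
$$
X_n=\psi(2^n|D_x|^{1/l}),\qquad Y_n=\psi(2^nu(x)D_y),\qquad n\in\mathbb Z.
$$
By Fubini's theorem, both families satisfy the conclusions of (LP) on $\mathbb R^2$, with $M_1$ and $M_2$ respectively. Indeed, $X_n=\varphi(2^{ln}D_x)$ with $\varphi(\xi)=\psi(|\xi|^{1/l})$. For $Y_n$, apply (LP) on each vertical line with $a=u(x)$.

**Lemma 1.** *For $j\in J$ and $n\in\mathbb Z$,*
$$
\|Y_{j+n}R_j\|_{2\to2}+\|R_jX_{j+n}\|_{2\to2}\lesssim2^{-|n|/4}.
$$

*Proof.* Rescale by $(x,y)\mapsto(2^{lj}x,2^jy)$, take the Fourier transform in $y$, and fix the dual variable $\eta$. Put $Q(t)=2^{-lj}P(\pm2^jt)$ and $v(x)=\pm\eta\,u(2^{lj}x)$. Then $X_{j+n}$ becomes $\psi(2^n|D|^{1/l})$, and $Y_{j+n}$ becomes multiplication by $\psi(2^nv)$. The operator $R_j$ becomes $R=T-S$, where
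$$
Tg(x)=\int g(x-Q(t))e^{-iv(x)t}\theta(t)\,dt,\qquad
Sg(x)=\hat\theta(v(x))\int g(x-Q(t))\theta(t)\,dt .
$$
By Plancherel's theorem it suffices to prove the corresponding bounds on $L^2(\mathbb R)$, uniformly over measurable real $v$. We claim that for all $\lambda>0$ and Schwartz $g$,
$$
\begin{aligned}
&\text{(a)}\quad \|Rg\|_2\lesssim\|g'\|_2,\\
&\text{(b)}\quad \|1_{\{|v|\le\lambda\}}Rg\|_2+\|1_{\{|v|\le\lambda\}}R(g')\|_2\lesssim\lambda\|g\|_2,\\
&\text{(c)}\quad \|1_{\{|v|\ge\lambda\}}Rg\|_2\lesssim\lambda^{-1/4}\|g\|_2 .
\end{aligned}
$$

*Proof of (a) and (b).* Write
$$
Rg(x)=\int g(x-Q(t))\,c(x,t)\,dt,\qquad c(x,t)=\big(e^{-iv(x)t}-\hat\theta(v(x))\big)\theta(t).
$$
Since $\int c(x,t)\,dt=0$, we may replace $g(x-Q(t))$ by $g(x-Q(t))-g(x)$. As $|c|\le2\theta$, this gives (a).

Since $\hat\theta(0)=1$, we also have $|c|+|\partial_tc|\lesssim|v(x)|1_I(t)$. Integration by parts gives
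$$
R(g')(x)=\int g(x-Q(t))\,\partial_t\Big(\frac{c(x,t)}{Q'(t)}\Big)\,dt .
$$
Both bounds in (b) now follow from Minkowski's inequality.

*Proof of (c).* Since $|\hat\theta(v)|\lesssim|v|^{-1/4}$, we need only treat $T$. Its kernel at $(x,x-Q(t))$ is $e^{-iv(x)t}\theta(t)/|Q'(t)|$, for $t\in I$. Hence the kernel of $TT^*$ at $(x,x+h)$ is
$$
\int e^{i(v(x+h)\tau-v(x)t)}\,\frac{\theta(t)\theta(\tau)}{|Q'(\tau)|}\,dt,\qquad\text{where } Q(\tau)=Q(t)+h. \tag{6}
$$
The integral is over those $t\in I$ for which a solution $\tau=\tau(t)\in I$ exists. Since $Q$ is strictly monotone on $I$, these $t$ form an interval, which is empty unless $|h|\lesssim1$. Differentiating the relation defining $\tau$ gives
$$
\tau'=\frac{Q'(t)}{Q'(\tau)},\qquad
\tau''=\frac{Q'(t)^2}{Q'(\tau)}\Big[\Big(\frac1{Q'}\Big)'(\tau)-\Big(\frac1{Q'}\Big)'(t)\Big].
$$
By (2) and the mean value theorem, $|\tau''|\sim|\tau-t|\sim|h|$.

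The phase in (6) has second derivative $v(x+h)\tau''$, and the amplitude has $C^1$ norm $O(1)$. By (vdC), the kernel of $1_{\{|v|\ge\lambda\}}TT^*1_{\{|v|\ge\lambda\}}$ is therefore
$$
O\big((\lambda|h|)^{-1/2}\,1_{\{|h|\lesssim1\}}\big).
$$
Schur's test bounds the norm of this operator by $O(\lambda^{-1/2})$, which proves (c).

*Conclusion.* The function $\psi(2^nv)$ is supported where $|v|\sim2^{-n}$. So (b) and (c) give
$$
\|\psi(2^nv)R\|_{2\to2}\lesssim\min(2^{-n},2^{n/4})\le 2^{-|n|/4}.
$$

Next let $\hat g$ be supported where $|\xi|\sim\mu:=2^{-ln}$. If $n\ge0$, then (a) gives $\|Rg\|_2\lesssim2^{-ln}\|g\|_2$. If $n<0$, write $g=g_1'$ with $\|g_1\|_2\lesssim\mu^{-1}\|g\|_2$. Apply (b) to $g_1$ and (c) to $g$, with $\lambda=\mu^{4/5}$, to get
$$
\|Rg\|_2\lesssim(\lambda\mu^{-1}+\lambda^{-1/4})\|g\|_2\lesssim2^{-l|n|/5}\|g\|_2 .
$$
Since $l\ge2$, the lemma follows. ∎

## 4. The bootstrap

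**Proposition 2.** *For $1<p<\infty$,*
$$
\Big\|\sup_{j\in J}T_j|f|\Big\|_p+\Big\|\sum_{j\in J}R_jf\Big\|_p\lesssim\|f\|_p .
$$

*Proof.* Put $R_j^{m,n}=Y_{j+n}R_jX_{j+m}$. These operators are uniformly bounded on $L^1$ and $L^\infty$. By Lemma 1 they have norm $O(2^{-(|m|+|n|)/8})$ on $L^2$. So, for some $\delta=\delta(p)>0$,
$$
\|R_j^{m,n}\|_{p\to p}\lesssim2^{-\delta(|m|+|n|)}. \tag{7}
$$
We have $\sum_mX_m^2=\mathrm{Id}$ and $\sum_nY_n^2=1_{\{u\ne0\}}$ strongly on $L^2$. Also $R_jf(x,y)=0$ wherever $u(x)=0$. Hence
$$
R_j=\sum_{m,n\in\mathbb Z}Y_{j+n}R_j^{m,n}X_{j+m}, \tag{8}
$$
and by (7) the series converges in operator norm on $L^p$.

*The case $1<p\le2$.* Let $M_Jf=\sup_{j\in J}(T_j+S_j)|f|$, and let $K$ be the norm of $M_J$ on $L^p$. It is finite because $J$ is finite. Since $|R_jg|\le M_Jg$, we have
$$
\sup_j|R_j^{m,n}g_j|\lesssim M_2M_JM_1\big(\sup_j|g_j|\big).
$$
So the linear map $(g_j)_j\mapsto(R_j^{m,n}g_j)_j$ has norm $O(K)$ on $L^p(\ell^\infty)$. By (7) it has norm $O(2^{-\delta(|m|+|n|)})$ on $L^p(\ell^p)$. By interpolation, its norm on $L^p(\ell^2)$ is
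$$
O\big(K^{1-p/2}\,2^{-\delta p(|m|+|n|)/2}\big).
$$
Now use (8), and apply (LP) first to $Y$ and then to $X$. For any signs $\epsilon_j=\pm1$ we obtain
$$
\Big\|\sum_{j\in J}\epsilon_jR_jf\Big\|_p
\lesssim\sum_{m,n}\big\|(R_j^{m,n}X_{j+m}f)_j\big\|_{L^p(\ell^2)}
\lesssim K^{1-p/2}\|f\|_p. \tag{9}
$$

For independent uniform random signs, $R_jf=\mathbb E\big[\epsilon_j\sum_{i\in J}\epsilon_iR_if\big]$. Since $T_j+S_j=2S_j+R_j$, it follows that for $f\ge0$,
$$
M_Jf\le2\sup_{j\in J}S_jf+\mathbb E\Big|\sum_{i\in J}\epsilon_iR_if\Big| .
$$
By (5) and (9), $K\lesssim1+K^{1-p/2}$. Therefore $K\lesssim1$. This is the maximal estimate, and (9) now gives the estimate for $\sum_jR_j$.

*The case $p>2$.* The maximal estimate follows from the case $p=2$ and Jensen's inequality $(T_j|f|)^{p/2}\le T_j(|f|^{p/2})$.

For the sum, pass to adjoints. The operators $T_j^*$ and $S_j^*$ are positive contractions, and (5) controls $\sup_jS_j^*|f|$. The adjoints of (7) and (8) are the same statements for $R_j^*=T_j^*-S_j^*$, with $X$ and $Y$ interchanged. The preceding argument therefore applies at the dual exponent $p'<2$, with $M_1$ and $M_2$ interchanged. It gives $\|\sum_jR_j^*\|_{p'\to p'}\lesssim1$, as required. ∎

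This already proves the Theorem for $\mathcal M$.

## 5. The product of the marginals

**Proposition 3.** *The operator $\Pi=\sum_{j\in J}(S_j^+-S_j^-)$ satisfies $\|\Pi f\|_p\lesssim\|f\|_p$ for $1<p<\infty$.*

*Proof.* We may take $f$ Schwartz. Let
$$
G=\sum_{j\in J}(B_j^+-B_j^-),\qquad G_i=\sum_{j\in J,\ j\le i}(B_j^+-B_j^-).
$$
By (4), the kernel $k_j$ of $B_j^+-B_j^-$ has mean zero and is supported where $|s|\sim2^{lj}$. It satisfies $|k_j|\lesssim2^{-lj}$ and $|k_j'|\lesssim2^{-2lj}$. Consequently
$$
|\hat k_j(\xi)|\lesssim\min\big(2^{lj}|\xi|,\,(2^{lj}|\xi|)^{-1}\big).
$$
So (CZ) applies to $k=\sum_{j\in J}k_j$. The kernel of $G-G_i$ differs from $k1_{\{|s|>2^{li}\}}$ by a function of size $O(2^{-li})$ supported where $|s|\sim2^{li}$. Hence
$$
\|Gf\|_p\lesssim\|f\|_p,\qquad \sup_i|G_if|\lesssim M_1Gf+M_1f. \tag{10}
$$

Let $\Delta_n=\psi(2^nD_y)$. Fix $x$ and $n$, and put $r_j=2^{j-n}|u(x)|$. We claim that for $g$ in the range of $\Delta_n$,
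$$
\big|A_j^\pm g-1_{\{r_j\le1\}}\,g\big|\lesssim\min(r_j,r_j^{-1})\,M_2g. \tag{11}
$$
To see this, fix $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $\operatorname{supp}\psi$. The left side of (11) is $|\sigma(2^nD_y)g|$, where
$$
\sigma(\eta)=\big(\hat\theta(\pm2^{j-n}u(x)\eta)-1_{\{r_j\le1\}}\big)\chi(\eta).
$$
Since $\hat\theta$ is Schwartz and $\hat\theta(0)=1$, we have $\|\sigma\|_{C^2}\lesssim\min(r_j,r_j^{-1})$. Thus $|\check\sigma(y)|\lesssim\min(r_j,r_j^{-1})(1+y^2)^{-1}$, which gives (11).

Apply (11) to $g=B_j^\pm\Delta_nf=\Delta_nB_j^\pm f$ and sum over $j\in J$. We have $\sum_j\min(r_j,r_j^{-1})\le4$, and $\{j\in J:r_j\le1\}$ is an initial segment of $J$. Therefore
$$
|\Pi\Delta_nf|\lesssim\sup_i|G_i\Delta_nf|+M_2M_1\Delta_nf
\lesssim M_1\Delta_nGf+M_2M_1\Delta_nf
$$
almost everywhere, where the last step uses (10) and $G\Delta_n=\Delta_nG$.

Since $\Pi$ commutes with translations in $y$, we have $\Pi f=\sum_n\Delta_n\Pi\Delta_nf$. Now (LP), (FS) and (10) give
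$$
\|\Pi f\|_p\lesssim\|(\Pi\Delta_nf)_n\|_{L^p(\ell^2)}\lesssim\|Gf\|_p+\|f\|_p\lesssim\|f\|_p .
$$
This proves the proposition. ∎

**Proof of the Theorem.** We have
$$
\sum_{j\in J}(T_j^+-T_j^-)=\Pi+\sum_{j\in J}R_j^+-\sum_{j\in J}R_j^- .
$$
Propositions 2 and 3 therefore give (3), with a constant depending only on $N$ and $p$. By Section 2, this proves the Theorem. ∎
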